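\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{Six-flows across three-edge-cuts in signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a flow-admissible $3$-edge-connected signed graph has a nowhere-zero $6$-flow unless it contains six disjoint sets, each of which is a side of a $4$-edge-cut with both sides $2$-edge-connected and unbalanced. This proves Bouchet's conjecture for a class of graphs in which the $3$-edge-cuts are unrestricted.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. A \emph{signed graph} $G=(V,E,\sigma)$ carries a function $\sigma:E\to\{-1,1\}$. The \emph{sign} of a path or cycle is the product of the signs of its edges, and $G$ is \emph{balanced} if it has no negative cycle. For $X\subseteq V$ we write $\delta(X)$ for the set of edges between $X$ and $V\setminus X$, and we call $X$ balanced if $G[X]$ is.

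Every edge $e$ has two half-edges $h,h'$, which we call its \emph{ends}. A \emph{flow} with values in an abelian group is a function $f$ on the ends such that $f(h')=-\sigma(e)f(h)$ for every edge, and the values at each vertex sum to zero. An integer flow with $0<|f|<k$ everywhere is a \emph{nowhere-zero $k$-flow}, and $G$ is \emph{flow-admissible} if it has one for some $k$. The central problem about such flows dates from 1983.

\begin{conjecture}[Bouchet \cite{Bouchet}]\label{conj}
Every flow-admissible signed graph has a nowhere-zero $6$-flow.
\end{conjecture}

The modular version is known: DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLZZ} found a nowhere-zero $\Z_6$-flow in every such graph. In a balanced graph a modular flow always lifts to the integers, and a $3$-edge-cut can be removed by contracting each side in turn. Both steps break down when the sides of a cut are unbalanced. Consider a triangle of three negative edges, with values $1,1,2$ on the edges leaving it. Modulo $6$ these extend to the triangle, whose edges receive $3,2,2$. Over the integers the only extension has a zero. A graph with many such cuts can have a $\Z_6$-flow that does not lift.

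Our aim is to remove this difficulty for all $3$-edge-cuts at once. Call $X\subseteq V$ \emph{essential} if $|\delta(X)|=4$ and both $G[X]$ and $G-X$ are $2$-edge-connected and unbalanced. (A graph with one vertex counts as $2$-edge-connected.)

\begin{theorem}\label{main}
Let $G$ be a flow-admissible $3$-edge-connected signed graph that does not have six pairwise disjoint essential sets. Then $G$ has a nowhere-zero $6$-flow.
\end{theorem}

The closest earlier result is due to Nurse \cite{Nurse}, who proved Conjecture~\ref{conj} for cyclically $5$-edge-connected cubic graphs. These have no essential set. Neither does any graph assembled from them by $3$-sums, that is, by repeatedly substituting one such graph, less a vertex, for a vertex of another. So Theorem~\ref{main} covers every flow-admissible signature of these sums; an example is a cyclically $5$-edge-connected snark with any of its vertices replaced by triangles. The theorem also covers every $3$-edge-connected graph with at most five disjoint negative cycles. The case with no two disjoint negative cycles was settled in \cite{LLSSZ}. The number $6$ cannot be lowered, as Bouchet's signed Petersen graph shows.

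For general signed graphs the bound $11$ of \cite{DLLZZ} was recently reduced to $9$ by Han, Li, Luo and Zhou \cite{HLLZ} and to $8$ by Echeverr\'ia and Henderschedt \cite{EH}. DeVos, Nurse and \v{S}\'amal \cite{DNS} had already obtained $8$ for $3$-edge-connected graphs. The conjecture is also known for $4$-edge-connected graphs \cite{RZ} and for series-parallel graphs \cite{KR}. We do not prove it in full: our argument does not treat cuts of size one or two, nor graphs with many disjoint essential sets.

The lifting step in Section~2 is Nurse's perfect matching argument, in a counting form similar to that of \cite{EH}. Section~3 builds flows one cycle at a time, as Seymour \cite{Seymour} did, and uses two results of \cite{DLLZZ}. The new ingredient is Lemma~\ref{tame}. It says that either side of any $3$-edge-cut can imitate a single vertex, in a way that leaves none of the $3$-edge-cuts inside it in the state of the triangle above. This requires control of the sign of a flow passing through two prescribed edges. The corresponding question for a single cycle was answered by DeVos and Nurse \cite{DN}, with flows as their motivation.

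\section{Reduction to modular flows}

To \emph{switch} at a vertex is to change the signs of the non-loop edges at that vertex and negate the values on its ends. This preserves flows and the signs of cycles. A balanced subgraph can be switched to have only positive edges. By \cite{Bouchet}, a $3$-edge-connected signed graph fails to be flow-admissible exactly when it is unbalanced and the deletion of some edge makes it balanced.

\begin{observation}\label{cubic}
It suffices to prove Theorem~\ref{main} for cubic graphs.
\end{observation}

\begin{proof}
We may assume that $G$ has minimum degree at least $3$. For each vertex $v$ of degree $d\ge4$, take a large cyclically $5$-edge-connected cubic graph with all edges positive. Subdivide $d$ of its edges, so that every path between two subdividing vertices has at least three interior vertices. Call the result $H_v$. Replace $v$ by $H_v$, attaching one end from $v$ to each subdividing vertex. The new graph $G'$ is cubic, and a flow of $G'$ restricts to a flow of $G$.

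If a cut of size at most $4$ splits $H_v$, then one of its sides meets $H_v$ in a forest. For a cut of size at most $2$ this forest is a single subdividing vertex, and moving it to the other side exhibits a bridge of $G$. Hence $G'$ is $3$-edge-connected, and it is flow-admissible by the criterion above. For the cut of an essential set, every component of the forest would have two leaves, both subdividing vertices. It would then have at least five edges to the rest of $H_v$, which is impossible. So the essential sets of $G'$ come from essential sets of $G$.
\end{proof}

From now on $G$ is cubic and $3$-edge-connected. For $X\subseteq V$, a \emph{flow on $X$} assigns nonzero elements of $\Z_6$ to the ends at vertices of $X$, obeying the vertex rule at every vertex of $X$ and the edge rule on every edge of $G[X]$. The edges of $\delta(X)$ are the \emph{boundary edges}, and their ends in $X$ are the \emph{boundary ends}.

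An edge is \emph{odd} or \emph{even} according to its value. We describe a flow by its odd edges, of which there are $0$ or $2$ at each vertex, and by its reduction $\varphi$ modulo $3$, which must be nonzero on the even edges. The \emph{sign} of a flow on $X$ is the product of $\sigma(e)$ over the odd edges of $G[X]$.

Represent the values by integers $r(h)\in\{\pm1,\pm2,\pm3\}$ obeying the edge rule. If the flow has sign $\varepsilon$ on $X$, put
\[
d(X)=1-\varepsilon+\sum_h r(h)\pmod 4,
\]
where $h$ runs over the boundary ends. This residue is $0$ or $2$, and switching does not change it. We say that $X$ is \emph{obstructed} if $\emptyset\ne X\ne V$, $\sum_h|r(h)|\le4$ and $d(X)\ne0$. A \emph{pole} is a set $X$ with $|\delta(X)|=3$.

\begin{observation}\label{obs}
\leavevmode
\begin{enumerate}
\item A balanced set is never obstructed.
\item A flow of sign $\varepsilon$ on a pole obstructs it if and only if two boundary ends $h_1,h_2$ are odd and $\varphi(h_1)\varphi(h_2)=-\varepsilon$.
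\item For a positive flow on $V$, a set is obstructed if and only if its complement is.
\item If a positive flow on $V$ obstructs no pole, then every obstructed set is essential.
\end{enumerate}
\end{observation}

\begin{proof}
For the first part, switch so that $G[X]$ is all positive. Then $\sum r(h)$ is a multiple of $6$, so it vanishes if $\sum|r(h)|\le4$. For the second, $\sum|r(h)|\le4$ means that $r(h_1),r(h_2)=\pm1$ and $r(h_3)=\pm2$ for a suitable numbering. Then $d(X)\equiv3-\varepsilon+r(h_1)+r(h_2)$, which is nonzero exactly when $r(h_1)r(h_2)=-\varepsilon$.

Now take a positive flow on $V$. The two ends of an edge sum to $2$ modulo $4$ if the edge is odd and negative, and to $0$ otherwise. Hence $d$ sums to zero over any partition of $V$, which gives the third part.

For the last part, let $X$ be obstructed. It has four boundary edges, all with value $\pm1$, and both $X$ and $V\setminus X$ are obstructed and unbalanced. Suppose that one of them, say $X$, splits into nonempty sets $Y,Z$ with at most one edge between them. Then $Y$ and $Z$ are poles with boundary values $\pm1,\pm1,\pm2$. They are not obstructed, so $d(Y)=d(Z)=0$. This gives $d(V\setminus X)=0$, a contradiction.
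\end{proof}

\begin{lemma}\label{lift}
If some positive flow on $V$ does not obstruct six pairwise disjoint sets, then $G$ has a nowhere-zero $6$-flow.
\end{lemma}

\begin{proof}
Represent the values by weights $w(h)\in\{1,\dots,5\}$. The weights at a vertex sum to $6$ or $12$, and after switching we may assume that every sum is $6$. The two ends of a negative edge have equal weight, and those of a positive edge have total weight $6$. Subdividing every positive edge once therefore gives an edge-weighted graph $H$ with total weight $6$ at each vertex. If $H$ has a perfect matching, then subtracting $6$ from the weight of each matching edge gives a nowhere-zero $6$-flow of $G$.

Let $Y\subseteq V(H)$ be nonempty and connected with $w(\delta_H(Y))<6$, and put $X=Y\cap V$. Then $X\neq\emptyset$, and $Y$ contains the subdividing vertex of every positive edge of $G[X]$. For a boundary end $h$ of $X$, put $t(h)=w(h)-6$ if its edge has a subdividing vertex in $Y$, and $t(h)=w(h)$ otherwise. Then $w(\delta_H(Y))=\sum|t(h)|$. Reducing the identity $6|Y|=w(\delta_H(Y))+2w(E(H[Y]))$ modulo $4$ gives
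\[
2|Y|\equiv1-\varepsilon+\sum_h t(h)\pmod4,
\]
where $\varepsilon$ is the sign of the flow on $X$. Taking $Y=V(H)$ shows that $|V(H)|$ is even. For any other such $Y$, the weight $w(\delta_H(Y))$ is even and at least $3$. So it equals $4$ and $t=r$, and if $|Y|$ is odd then $X$ is obstructed.

Suppose $H$ has no perfect matching. By Tutte's theorem \cite{Tutte} there is a set $S$ such that $H-S$ has at least $|S|+2$ odd components. If $m$ of them have boundary weight $4$, then $6(|S|+2)-2m\le6|S|$. Thus $m\ge6$, and these components give six disjoint obstructed sets.
\end{proof}

In view of these statements, Theorem~\ref{main} comes down to the following result, which has no hypothesis on $4$-edge-cuts.

\begin{theorem}\label{modular}
Every flow-admissible $3$-edge-connected cubic signed graph has a positive flow on $V$ that obstructs no pole.
\end{theorem}

\section{Proofs}

A \emph{theta} is a union of three internally disjoint paths with the same two endpoints. We use the following from \cite{DLLZZ}.

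\begin{theorem}[DeVos, Li, Lu, Luo, Zhang, Zhang]\label{known}
\leavevmode
\begin{enumerate}
\item If $G$ is flow-admissible, then there is a positive flow on $V$.
\item Let $R\subsetneq V$. Suppose that $G[R]$ is connected and contains an unbalanced theta, but contains no positive $4$-cycle and no balanced pole with more than one vertex. Then $R$ has flows of both signs with no odd boundary edge.
\end{enumerate}
\end{theorem}

The first part is their Theorem~1.3. The second is their lemma on nowhere-zero waterings (Section~6 of the arXiv version). Our hypotheses make $G[R]$ a shrubbery in their sense, and the nonzero $\Z_3$-boundary of a watering at a vertex of degree $1$ or $2$ can be cancelled by nonzero even values on its boundary ends.

We record some standard facts. A $2$-edge-connected subcubic graph with more than one vertex has no cut vertex. A pole with more than one vertex induces such a graph, so its boundary ends lie at three distinct vertices. Two poles $X,Y$ that intersect are nested or have union $V$. Otherwise submodularity would make $X\cap Y$ and $X\setminus Y$ poles, which is impossible because every pole has odd size.

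Call a flow on a pole $X$ \emph{good} if it obstructs no pole contained in $X$, including $X$ itself. We write $e_1,e_2,e_3$ for the boundary edges of $X$ in some order, and $h_1,h_2,h_3$ for the boundary ends. We say that $X$ is \emph{tame} if it has the following three properties.

\begin{enumerate}
\item[(A)] There is a good flow with no odd boundary edge. If $X$ is unbalanced, there are such flows of both signs.
\item[(B)] For each ordering there are $\varepsilon,\eta\in\{-1,1\}$ with this property. Whenever $a_1,a_2,a_3\in\Z_3$ satisfy $a_3\ne0$ and $a_1+\varepsilon a_2+\eta a_3=0$, there is a good flow of sign $\varepsilon$ with odd boundary edges $e_1,e_2$ and with $\varphi(h_i)=a_i$ for $i=1,2,3$.
\item[(C)] If $X$ is unbalanced, then one boundary edge can be declared \emph{exceptional} so that the following holds. For each ordering with $e_2$ not exceptional, there are good flows of both signs with odd boundary edges $e_1,e_2$ and with $\varphi(h_1)=0$.
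\end{enumerate}

Tameness is invariant under switching, and a single vertex is tame. Negating a flow preserves its odd edges, its sign and its goodness.

Suppose that we are given disjoint tame poles, called \emph{parts}. We regard them as the vertices of the subcubic graph obtained by contracting each one. A flow on a set $R$ of parts is \emph{quiet} if it is good on each part and has no odd boundary edge. Quiet flows on the $2$-edge-connected components of $R$ can be made to agree on the bridges by negating some of them. They then combine to a quiet flow on $R$, whose sign is the product of their signs.

Let $Q$ be a path of parts, entered through an end $h_1$ and left through an end $h_2$. Each part $w$ of $Q$ has one further boundary end. Give it a nonzero value $c_w\in\Z_3$, respecting the edge rule on chords. Apply (B) to the parts in turn, making the edges along $Q$ odd. We obtain a flow, good on each part, with $\varphi(h_1)=a_1$ and $\varphi(h_2)=a_2$ whenever
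\begin{equation}\label{path}\tag{$*$}
a_1+\varepsilon_Qa_2+\sum_{w\in Q}\eta_wc_w=0 .
\end{equation}
Here $\varepsilon_Q$ is the sign of the flow. Both $\varepsilon_Q$ and the coefficients $\eta_w=\pm1$ are independent of the values chosen. If two of the $c_w$ are at our disposal, then \eqref{path} can be solved for any $a_1,a_2$, because every element of $\Z_3$ is a sum of two nonzero elements.

For a cycle $C$ of parts the equation becomes $(1-\varepsilon_C)a_1+\sum\eta_wc_w=0$. So we can complete a flow around $C$ if two of the $c_w$ are at our disposal, and also if $\varepsilon_C=-1$.

\begin{lemma}\label{quiet}
Let $R$ be a set of parts whose union is not $V$. Then $R$ has a quiet flow. If some part in $R$ is unbalanced, then $R$ has quiet flows of both signs.
\end{lemma}

\begin{proof}
We use induction on $|R|$, and may assume that $R$ is $2$-edge-connected. For a single part we have (A). Otherwise at least three parts of $R$ have a boundary edge of $R$. Let $W$ be an unbalanced part, if there is one. Choose a cycle $C$ through two parts other than $W$ that have boundary edges of $R$. Take a quiet flow on $R-C$. Assign nonzero values to all remaining edges at $C$ that are not on $C$, except for those two boundary edges. Use these two to complete the flow around $C$.

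If $W\in R-C$, then induction gives both signs. If $W\in C$, apply (C) to $W$ with its two edges on $C$ as the odd ones; at most one of them is exceptional. This gives flows on $W$ of both signs, and after negation they have the required value on the third edge. Each extends along the path $C-W$ by \eqref{path}, and the sign on this path is the same in both cases.
\end{proof}

\begin{observation}\label{balanced}
Every balanced pole $X$ is tame. If all edges of $G[X]$ are positive, then \textup{(B)} holds with $\varepsilon=\eta=1$, and any nonzero boundary values in $\Z_6$ with sum zero extend to a flow on $X$.
\end{observation}

\begin{proof}
Assume that $|X|>1$ and that $G[X]$ is all positive. Every flow on $X$ is good and positive, and its boundary values sum to zero. Take single vertices as parts. Lemma~\ref{quiet} gives (A), and this flow and its negative realize both even boundary patterns. For (B), choose a path $Q$ from $h_1$ to $h_2$ through the vertex at $h_3$, and a quiet flow on $X-Q$. We can then prescribe $a_1$ and $a_3$ in \eqref{path}, and necessarily $a_2=-a_1-a_3$.
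\end{proof}

The next lemma ignores goodness. It will be applied only to poles whose proper subpoles are all balanced.

\begin{lemma}\label{signs}
Let $X$ be an unbalanced pole, and let $J$ be a set of zero or two of its boundary edges. Then there are flows on $X$ of both signs whose set of odd boundary edges is $J$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, beginning with two reductions from \cite{DLLZZ}. If $X$ contains a balanced pole with more than one vertex, switch it to be all positive and contract it. Observation~\ref{balanced} extends any flow back without changing its sign.

Next suppose that $G[X]$ has a positive $4$-cycle $D$, switched to be all positive, with boundary edges $g_1,\dots,g_4$ in cyclic order. Replace $D$ by two vertices joined by a positive edge, pairing the $g_i$ either as $g_1g_2\,|\,g_3g_4$ or as $g_2g_3\,|\,g_4g_1$. One of the two resulting graphs is $3$-edge-connected. Otherwise $G-V(D)$ would have two cuts of size at most one, separating the $g_i$ in these two ways. They would divide $G-V(D)$ into four nonempty sets whose boundaries have total size at most $8$, whereas at least $12$ is required. A flow on the smaller pole extends to $D$, since the four edges of $D$ exclude at most four of the six possible extensions. Its sign does not change.

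So Theorem~\ref{known}(2) applies to every connected subset of $X$ that contains an unbalanced theta. If $J=\emptyset$, this finishes the proof unless $G[X]$ is a negative triangle. In that case we can complete a flow around the triangle, and this flow is negative. For a positive flow, switch so that all three edges are negative and put $2$ on every end.

Now let $J=\{e_1,e_2\}$, and take single vertices as parts. Any path $Q$ from $h_1$ to $h_2$ in $G[X]$, together with any quiet flow on $X-Q$, gives a flow on $X$ by \eqref{path}. There are such paths of both signs, as we see by joining their two endpoints to a negative cycle with disjoint paths. Hence we are done if $X-Q$ is always balanced. We are also done if some $X-Q$ contains an unbalanced theta. So assume that some $X-Q$ has a negative cycle $N$ that is a $2$-edge-connected component of it.

For $u\in V(N)$ let $D_u$ be the component of $(X-Q)-E(N)$ containing $u$. Since $G[X]$ has no cut vertex, at least two of the $D_u$ have neighbours on $Q$. Choose a neighbour $x\in Q$ of some $D_u$ and a neighbour $y\in Q$ of some $D_{u'}$ with $u'\ne u$, so that no vertex strictly between them on $Q$ has a neighbour in any $D_w$. Replace the part of $Q$ between $x$ and $y$ by a path through $D_u$ to $u$, then an arc of $N$, then a path through $D_{u'}$ to $y$. The two arcs give paths $Q_1,Q_2$ of opposite signs that agree outside $N$.

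By the choice of $x$ and $y$, no cycle of $X-Q_1$ or $X-Q_2$ meets $N$. So these two graphs have the same nontrivial $2$-edge-connected components, and hence have quiet flows of the same sign. The two resulting flows on $X$ have opposite signs.
\end{proof}

We now come to the main lemma.

\begin{lemma}\label{tame}
Every pole is tame.
\end{lemma}

\begin{proof}
Let $X$ be a pole. By induction and Observation~\ref{balanced}, we may assume that $X$ is unbalanced and that every pole properly contained in $X$ is tame. The maximal such poles partition $X$, and we take them as our parts. Switch so that each balanced part is all positive. Let $T$ be the graph formed by the parts, and let $v_i$ be the part containing $h_i$. Then $T$ is $2$-connected and $v_1,v_2,v_3$ are distinct. By maximality, any set of at least two parts, other than the set of all parts, has at least four boundary edges. A flow on $X$ is good if it is good on each part and does not obstruct $X$.

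\bigskip
\noindent(1) $X$ satisfies (A) and (C).
\bigskip

First suppose that all parts are balanced. Then no proper subpole can be obstructed, and Lemma~\ref{signs} gives (A). For (C), take the flows of Lemma~\ref{signs} with $J=\{e_1,e_2\}$, and add a $\Z_3$-flow along the odd path from $h_1$ to $h_2$ to make $\varphi(h_1)=0$. By Observation~\ref{obs}(2) the result does not obstruct $X$.

Now let $W$ be an unbalanced part. Lemma~\ref{quiet} gives (A). Declare the boundary edge of $X$ at $W$ to be exceptional, or choose arbitrarily if there is none. To check (C) we may then assume $W\ne v_2$.

If $W\ne v_1$, choose a $v_1v_2$-path $Q$ avoiding $W$. Lemma~\ref{quiet} gives quiet flows of both signs on $T-Q$, and each extends along $Q$ with $a_1=0$.

If $W=v_1$, choose an edge $g$ of $T$ at $W$ that is not exceptional for $W$, and a $v_1v_2$-path $Q$ starting with $g$. Fix a quiet flow on $T-Q$. Property (C) for $W$ gives flows of both signs with $e_1,g$ odd and $\varphi(h_1)=0$. Negate them if necessary to match the third edge at $W$, and continue along $Q-W$ by \eqref{path}. This proves (1).

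\bigskip

It remains to prove (B). Suppose that it fails for the ordering $e_1,e_2,e_3$. A \emph{route} will mean a $v_1v_2$-path in $T$. A \emph{completion} of a route $Q$ consists of a quiet flow on $T-Q$ together with compatible nonzero values $c_w$ for the parts of $Q$. Its \emph{sum} is $s=\sum\eta_wc_w$, as in \eqref{path}.

\bigskip
\noindent(2) Every completion with a positive quiet flow has sum zero.
\bigskip

Suppose $s\ne0$, and let $c$ be the value that the completion gives to $h_3$. For all $a_1,a_2$ with $a_1+\varepsilon_Qa_2+s=0$ we obtain a flow on $X$ of sign $\varepsilon_Q$. It does not obstruct $X$, since $a_1a_2=-\varepsilon_Q$ would force $a_1+\varepsilon_Qa_2=0$. These flows and their negatives give (B) with $\varepsilon=\varepsilon_Q$ and $\eta=sc$, a contradiction.

\bigskip
\noindent(3) Some negative cycle of $T$ consists of balanced parts and is disjoint from a route.
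\bigskip

Choose a route $Q$ through $v_3$. Given any quiet flow on $T-Q$, we can choose the value on $h_3$ to make the sum nonzero. By (2), $T-Q$ has no positive quiet flow. So Lemma~\ref{quiet} shows that all its parts are balanced and that it contains a negative cycle. This proves (3).

\bigskip

Choose a cycle $N$ as in (3), containing $v_3$ if possible. Call a set $P$ of balanced parts \emph{absorbing} if there is a sign $\pi$ such that every assignment of nonzero elements of $\Z_3$ to the boundary ends of $P$ extends to a quiet flow on $P$ of sign $\pi$. The vertex set of $N$ is absorbing, because $\varepsilon_N=-1$. An absorbing set $P$ stays absorbing when we add either of the following, provided it is disjoint from $P$ and consists of balanced parts:
\begin{itemize}
\item a connected set with exactly one boundary edge that does not go to $P$;
\item a cycle with two parts joined to $P$.
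\end{itemize}
In the first case we use a fixed quiet flow or its negative. In the second we use two edges to $P$ to complete a flow around the cycle. In both cases $P$ then absorbs whatever values it receives.

Let $P\supseteq V(N)$ be a maximal absorbing set that is disjoint from some route, and let $\pi$ be its sign. Add a new edge $e^*=v_1v_2$ to $T-P$, and let $B$ be the $2$-edge-connected component containing $e^*$. It is subcubic, and it contains every route that avoids $P$. Every vertex of $B$ lies on such a route. Put $U=T-V(B)$. Each component of $U-P$ has at most one edge to $B$.

\bigskip
\noindent(4) A route in $B$ that has an edge to $U$ contains every unbalanced part.
\bigskip

Suppose that such a route $Q$ misses an unbalanced part, and let $g$ be an edge from $Q$ to $U$. By Lemma~\ref{quiet}, $T-P-Q$ has a quiet flow of sign $\pi$. Either $g$ goes to $P$, or it is the only edge from $Q$ to some component of $T-P-Q$. In both cases we can negate the value of $g$ without changing any other $c_w$. So we can make the sum nonzero. Extending the flow over $P$ gives a quiet flow on $T-Q$ of sign $\pi^2=1$, contrary to (2).

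\bigskip

In particular, every part in $U$ is balanced. Let $A$ be the set of vertices of $B$ that are joined to $P$. Each of them has degree two in $B$.

\bigskip
\noindent(5) $|A|\ge3$.
\bigskip

By the maximality of $P$, a component of $U-P$ with an edge to $B$ must contain $v_3$. So the boundary edges of $U$ are the $|A|$ edges between $P$ and $B$, possibly $e_3$, and possibly one edge from the component of $U-P$ containing $v_3$. There are at least four boundary edges. If $|A|\le2$, it follows that there are exactly four and that $v_3\in U-P$.

In that case $U$ is $2$-edge-connected. Indeed, a cut of size at most one would split it into two poles, each a single part, whereas $U$ contains the cycle $N$. Joining $v_3$ to $N$ by two paths now gives a negative cycle in $U$ through $v_3$. This cycle is as in (3), so our choice of $N$ gives $v_3\in V(N)\subseteq P$, a contradiction.

\bigskip
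\noindent(6) Some route in $B$ contains two vertices of $A$.
\bigskip

Suppose not, and take distinct $a,b,c\in A$. Choose a route $Q_0$ in $B$ through $a$. Since $B$ is $2$-connected, there is a path through $b$ that meets $Q_0$ only in its endpoints $x,y$. The vertex $a$ lies strictly between $x$ and $y$ on $Q_0$, since otherwise we get a route through $a$ and $b$. The union $\Theta$ of these two paths is divided into six paths
\[
v_1x,\quad xa,\quad ay,\quad xb,\quad by,\quad yv_2,
\]
of which the first and last may be trivial. Every vertex of $\Theta$ is on a route with $a$ or $b$, so $c\notin\Theta$.

Take a path through $c$ meeting $\Theta$ only in its endpoints $p,q$. By their degrees, $x,y,a,b$ are not among these endpoints. If $p$ and $q$ are on the same one of the six paths, a detour gives a route through $c$ and one of $a,b$. Up to symmetry there are six further cases.
\[
\begin{array}{lll}
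p\in v_1x, & q\in xa: & \text{the route } v_1\,p\,c\,q\,a\,y\,v_2;\\
p\in v_1x, & q\in ay: & \text{the route } v_1\,p\,c\,q\,a\,x\,b\,y\,v_2;\\
p\in xa, & q\in xb: & \text{the route } v_1\,x\,p\,c\,q\,b\,y\,v_2;\\
p\in xa, & q\in by: & \text{the route } v_1\,x\,b\,q\,c\,p\,a\,y\,v_2;\\
p\in v_1x, & q\in yv_2: & \text{the route } v_1\,p\,c\,q\,v_2 \text{ and the cycle } x\,a\,y\,b;\\
p\in xa, & q\in ay: & \text{the route } v_1\,x\,b\,y\,v_2 \text{ and the cycle } p\,a\,q\,c.
\end{array}
\]
The first four routes contain two vertices of $A$. In each of the last two cases the route meets $A$, and the cycle is disjoint from the route and contains two vertices of $A$. By (4) the cycle consists of balanced parts. So it can be added to $P$, contrary to maximality. This proves (6).

\bigskip

Let $Q$ be a route as in (6), and fix a quiet flow on $T-P-Q$, of sign $\pi'$ say. Let $a_1,a_2,a_3\in\Z_3$ with $a_3\ne0$. We can give $h_3$ the value $a_3$, directly if $v_3\in P\cup Q$, and otherwise by negating the fixed flow if necessary. Use two edges from $Q$ to $P$ to solve \eqref{path} for $a_1,a_2$, and then extend the flow over $P$.

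The resulting flow on $X$ is good on each part, and its sign $\varepsilon=\varepsilon_Q\pi\pi'$ does not depend on $a_1,a_2,a_3$. When $a_1+\varepsilon a_2+a_3=0$ we have $a_1a_2\ne-\varepsilon$, so $X$ is not obstructed. Thus (B) holds with $\eta=1$, and this contradiction proves the lemma.
\end{proof}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{modular}]
If every $3$-edge-cut has a balanced side, take the flow of Theorem~\ref{known}(1). It obstructs no pole, by parts (1) and (3) of Observation~\ref{obs}.

Otherwise choose a minimal pole $Y$ such that $Y$ and $W=V\setminus Y$ are both unbalanced. Every pole properly contained in $Y$ is then balanced. Let $N$ be a negative cycle of $G[Y]$. Take as parts the pole $W$, which is tame by Lemma~\ref{tame}, and the single vertices of $Y$. By Lemma~\ref{quiet} the parts outside $N$ have a negative quiet flow. Completing it around $N$ gives a positive flow on $V$ that is good on $W$.

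Let $Z$ be any pole. Either $Z$ or its complement is contained in $W$ or is properly contained in $Y$. That set is not obstructed, so $Z$ is not obstructed, by Observation~\ref{obs}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Observation~\ref{cubic} we may assume that $G$ is cubic. Take the flow given by Theorem~\ref{modular}. By Observation~\ref{obs}(4) every set that it obstructs is essential, so it does not obstruct six pairwise disjoint sets. Lemma~\ref{lift} now gives a nowhere-zero $6$-flow.
\end{proof}

\end{document}
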